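\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\mathsf d}
\newcommand{\ri}{\rho_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Stein variational gradient descent over long times:\\
decay of the entropy and the mean field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic Stein variational gradient descent with a
translation invariant kernel. On the torus, for every smooth positive target and
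every $C^2$ kernel of Mat\'ern or Riesz type, we prove that the mean field
solution converges to the target in relative entropy from any initial density of
finite entropy. We also prove that the $N$-particle system follows the mean field
solution, without time averaging, up to any constant multiple of the time $N$.
On $\R^d$ we bound the error up to times $o(N)$ by the entropy that the mean
field solution never dissipates. For the Gaussian kernel and a class of analytic
potentials, we obtain the mean field limit up to a power of $N$ for generic
initial densities.
\end{abstract}

\section{Introduction}

In continuous time, Stein variational gradient descent (SVGD) \cite{LW} is the
system
\begin{equation}\label{ps}
\dot x_i=\frac1N\sum_{j=1}^N G(x_i,x_j),\qquad
G(x,y)=-\nabla K(x-y)-K(x-y)\nabla V(y),
\end{equation}
for $N$ particles in $\R^d$ or in $\T^d=(\R/2\pi\mathbf Z)^d$. The kernel $K$ is
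even and positive definite, and the particles are meant to approximate the
probability density $\ri\propto e^{-V}$. Their empirical measure
$\mu^N_t=\frac1N\sum_i\delta_{x_i(t)}$ is a weak solution of the mean field
equation
\begin{equation}\label{pde}
\partial_t\rho+\nabla\cdot(\rho\,U[\rho])=0,\qquad
U[\rho](x)=\int G(x,y)\,\rho(dy).
\end{equation}
Lu, Lu and Nolen \cite[Theorems 2.7 and 2.8]{LLN} showed on $\R^d$ that
$\mu^N_t\to\rho_t$ on bounded time intervals, and that $\rho_t\to\ri$ weakly.
Our aim is to extend the first statement to times polynomial in $N$, and to
replace weak convergence in the second by convergence in relative entropy. We do
both on the torus, and we obtain results of the first kind on $\R^d$.

\subsection{Motivation}
The output of SVGD is the configuration at one late time, so $N$ and $t$ must be
allowed to grow together. The stability constant in \cite{LLN} is doubly
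exponential in time and covers only $t\lesssim\log\log N$. On the torus the same
method covers $t\lesssim\log N$.

The natural tool for longer times is the relative entropy. Its dissipation,
however, is a weak norm of $\rho_t-\ri$. Part of the entropy could therefore
survive forever, either in oscillations that the flow refines faster than the
kernel damps them, or concentrated on a vanishing amount of mass. Once the
particles have separated from the mean field trajectory, they could spend this
entropy on a large excursion away from $\ri$. The main work of this paper is to
exclude these possibilities.

\subsection{Relevant Literature}
Weak convergence for \eqref{pde} is proved under various hypotheses in
\cite{LLN,KSALG,CCCF}. Convergence in entropy from large data is known for
kernels with a Coulomb singularity \cite{CSW,CCCF}, where the dissipation controls
the entropy. For smoother kernels the closest result is that of Chizat, Colombo,
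Colombo and Fern\'andez-Real \cite{CCCF}. For Riesz kernels on $\T^d$ they prove
polynomial decay of the entropy, provided the initial density has Sobolev
regularity and small entropy. When $V$ is constant, \eqref{pde} is the gradient
flow of an interaction energy, and Lin and Rigollet \cite{LR} obtain a global rate
for that weaker quantity.

For the particle system, Carrillo and Skrzeczkowski \cite{CS} reach times of order
$\sqrt N$ for data very close to $\ri$. Banerjee, Balasubramanian and Ghosal
\cite{BBG}, improving on \cite{SM}, bound the time average of the Stein
discrepancy by means of the entropy of the joint law. Building on this,
Balasubramanian, Banerjee and Korba \cite{BBK} compare the time averages of
$\mu^N_t$ and $\rho_t$, uniformly in the length of the averaging interval.
Estimates for all times without averaging are available when there is more
structure: bilinear kernels with Gaussian targets and their conjugates
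\cite{LGBP,BBK}, added Langevin noise \cite{BK}, or a matrix kernel built from the
target so that the particles have a Lyapunov function \cite{TdH}. No such function
is known for \eqref{ps} with general $V$.

We borrow several ideas. Identity \eqref{liouville} is the pathwise form of the
computation in \cite{BBG}, and the device of joining a finite time estimate to
long time estimates for both flows appears in \cite{BBK,TdH}.
Proposition~\ref{epsreg} is an $\eps$-regularity statement in the spirit of
\cite{CKN}, applied along trajectories as in \cite{Va}. That a bound on the
accumulated strain limits mixing is the theme of \cite{CDL}. The conditioning
inequality in Section~\ref{sec:generic} goes back to Csisz\'ar \cite{Cs}.

\subsection{Plan of the Paper}
Section~\ref{sec:main} contains the hypotheses and the results. In
Section~\ref{sec:strain} we bound the strain along a characteristic by the
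entropy dissipated near it. In Section~\ref{sec:comp} we deduce that the maximal
compression along characteristics is integrable. Section~\ref{sec:long} treats the
long time behavior of \eqref{pde}, and Section~\ref{sec:mf} treats the particle
system.

\section{Preliminaries and Main Results}\label{sec:main}

\subsection{Assumptions and Notation}
We write $\br z=(1+|z|^2)^{1/2}$.

\begin{assumption}[Torus]\label{assT}
$V\in C^\infty(\T^d)$. Convolution with $K$ is the Fourier multiplier given by an
even, nonnegative $\kappa\in C^\infty(\R^d)$ such that, for some $s>\frac d2+1$ and
$c>0$,
\[
|\partial^\alpha\kappa(\xi)|\le C_\alpha\br\xi^{-2s-|\alpha|}\ \text{ for all }\alpha,
\qquad \kappa(\xi)\ge c|\xi|^{-2s}\ \text{ for }|\xi|\ge\tfrac14 .
\]
\end{assumption}

This covers the periodic Mat\'ern kernels $(1-h^2\Delta)^{-s}$ of any bandwidth $h$
and the Riesz kernels $(-\Delta)^{-s}$, in the whole range in which they are $C^2$.
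On $\R^d$ we use the hypotheses of \cite{LLN}.

\begin{assumption}[Whole space]\label{assR}
$K\in C^4(\R^d)$ is even and positive definite, with bounded derivatives. The
potential $V\ge0$ is smooth, tends to infinity at infinity, and $e^{-V}\in L^1$.
For some $q>1$,
\[
|\nabla V(x)|^q\le C(1+V(x)),\qquad
|\nabla^2V(z)|^q\le C(1+V(x)+V(y))\ \text{ for }z\in[x,y].
\]
For every $a>0$, $\br x(|\nabla V(y)|+|\nabla^2V(y)|)\le C_a(1+V(x))$ whenever
$|y|\le a\br x$. We put $p=q/(q-1)$.
\end{assumption}

On $\T^d$ the function $G$ is Lipschitz. Hence \eqref{pde} has a unique global
solution for each initial probability measure, and on bounded time intervals the
solution depends continuously on that measure \cite{Do}. On $\R^d$ the same holds
for measures with finite $p$-th moment, with continuity in the Wasserstein distance
$\mathcal W_p$, and $V\le C\br x^p$ \cite[Remark 2.3, Theorems 2.4 and 2.7]{LLN}.
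In both cases $\rho_t=(X_t)_\#\rho_0$, where $X_t$ is the $C^1$ flow of
$U[\rho_t]$. We call $x_t=X_t(x)$ a characteristic. If $\rho_0$ has a density, then
\begin{equation}\label{Gamma}
\rho_t(x_t)=\rho_\sigma(x_\sigma)\,e^{\Gamma_x(\sigma,t)},\qquad
\Gamma_x(\sigma,t)=-\int_\sigma^t\nabla\cdot U[\rho_\tau](x_\tau)\,d\tau .
\end{equation}

Let $Su=\nabla\cdot u-\nabla V\cdot u$. The bilinear form
$\int SU[\nu]\,d\mu=\br{\nabla\mu+\mu\nabla V,\,K*(\nabla\nu+\nu\nabla V)}$ is
symmetric and nonnegative. We set
\[
H(\mu)=\KL(\mu\,\|\,\ri),\qquad \D(\mu)=\int SU[\mu]\,d\mu,\qquad
\mathcal K_a=\{\mu:H(\mu)\le a\}.
\]
The sets $\mathcal K_a$ are weakly compact. The squared Stein discrepancy $\D$ is
weakly continuous on $\T^d$ and $\mathcal W_p$-continuous on $\R^d$. Integrating
the logarithm of \eqref{Gamma} against $\rho_0$ gives
\begin{equation}\label{ent}
H(\rho_t)+\int_0^t\D(\rho_\tau)\,d\tau=H(\rho_0).
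\end{equation}
We write $H_\infty(\rho_0)=\lim_{t\to\infty}H(\rho_t)$. Weak convergence is
measured by
\[
\dd(\mu,\nu)=\sup\Big\{\int\phi\,d(\mu-\nu):|\phi|\le1,\ \mathrm{Lip}\,\phi\le1\Big\}.
\]
By Pinsker's inequality, $\dd(\mu,\ri)\le\sqrt{2H(\mu)}$. The notation
$A\lesssim B$ means $A\le CB$, where $C$ depends only on $d$, $K$ and $V$ unless we
say otherwise.

\subsection{Main Results}
We begin with the mean field equation on the torus.

\begin{theorem}\label{thm:ent}
Let Assumption~\ref{assT} hold.
\begin{itemize}
\item[(i)] If $H(\rho_0)<\infty$, then $H(\rho_t)\to0$ as $t\to\infty$. In
particular $\rho_t\to\ri$ in $L^1$.
\item[(ii)] For every $a<\infty$,
$\sup_{\rho_0\in\mathcal K_a}\dd(\rho_t,\ri)\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

No smallness, regularity or positivity of $\rho_0$ is required, and the hypothesis
in (i) is necessary by \eqref{Gamma}. In (ii) one cannot replace $\dd$ by $H$.
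Indeed, if $\rho^n_0\to\ri$ weakly and $H(\rho^n_0)\to a$, then \eqref{ent} gives
$H(\rho^n_t)\to a$ for each $t$.

The second result is the mean field limit on time intervals of length
proportional to $N$.

\begin{theorem}\label{thm:torus}
Let Assumption~\ref{assT} hold and let $H(\rho_0)<\infty$. Suppose that
$\mu_0^N\to\rho_0$ weakly in probability, and that the law $P^N$ of the initial
configuration satisfies $\sup_N\frac1N\KL(P^N\|\ri^{\otimes N})<\infty$. Then for
every $A<\infty$,
\[
\lim_{N\to\infty}\ \E\sup_{0\le t\le AN}\dd(\mu^N_t,\rho_t)=0 .
\]
\end{theorem}

The hypotheses hold for independent samples of $\rho_0$. Since $\T^d$ is compact,
$\dd$ may be replaced by any $\mathcal W_p$ with $p<\infty$. In particular
$\mu^N_{t_N}\to\ri$ whenever $t_N\to\infty$ and $t_N=O(N)$.

On $\R^d$, for all the kernels and potentials of \cite{LLN}, the undissipated
entropy is the only possible obstruction up to times $o(N)$.

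\begin{theorem}\label{thm:defect}
Let Assumption~\ref{assR} hold. Let the initial particles be independent with law
$\rho_0$, where $\rho_0$ has finite entropy and finite $p$-th moment. If
$T_N=o(N)$, then for every $\eps>0$,
\[
\lim_{N\to\infty}\PP\Big(\sup_{0\le t\le T_N}\dd(\mu^N_t,\rho_t)>
\sqrt{8H_\infty(\rho_0)}+\eps\Big)=0 .
\]
\end{theorem}

In the analytic case we can remove $H_\infty$ for generic data. Fix a closed ball
$B\subset\R^d$. Let $\mathcal X$ be the set of probability densities on $B$ with
finite entropy, equipped with the complete metric
$\|\nu-\nu'\|_{L^1}+\|\nu\log\nu-\nu'\log\nu'\|_{L^1}$.

\begin{theorem}\label{thm:generic}
In addition to Assumption~\ref{assR}, suppose that $K=K_{1/2}*K_{1/2}$ for a
Schwartz function with $\widehat K_{1/2}>0$, and that $K$ and $\nabla^2V$ extend to
bounded holomorphic functions on a strip $\{|\mathrm{Im}\,z|<c\}$. There is a dense
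$G_\delta$ set $\mathcal G\subset\mathcal X$ such that, for independent initial
particles with law $\rho_0\in\mathcal G$,
\[
\lim_{N\to\infty}\ \E\sup_{0\le t\le N^{1/(5d+10)}}\dd(\mu^N_t,\rho_t)=0 .
\]
\end{theorem}

For example, $K$ may be Gaussian and $\ri$ any finite mixture of Gaussians with a
common covariance.

The statement one would most like is Theorem~\ref{thm:torus} with the supremum over
all $t\ge0$, on both spaces. We neither prove nor disprove it. Our bound on the
entropy of the joint law grows linearly in time, and is no longer $O(N)$ when
$t\gg N$. We also obtain no rates, and we do not know whether $H_\infty$ always
vanishes on $\R^d$.

\section{Strain along a characteristic}\label{sec:strain}

In Sections~\ref{sec:strain}--\ref{sec:long}, Assumption~\ref{assT} is in force and
$\rho_t$ is a solution with finite entropy. We put
\[
f=\rho-\ri,\qquad v=U[\rho]=-K*(\nabla f+f\nabla V),\qquad
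\beta=2s-2>d,\qquad \delta=\tfrac12\min\{1,\beta-d\}.
\]
The equation reads $\partial_tf+\nabla\cdot(\ri v)+\nabla\cdot(fv)=0$. Its linear
part damps the frequency $2^j$ in time $2^{\beta j}$.

\subsection{Low frequencies}
The first assertion below is \cite[Lemma 4.2]{CCCF} in the case of Riesz kernels.

\begin{lemma}\label{low}
We have $\|v\|_{H^s}^2\lesssim\D(\rho)\asymp\|f\|^2_{H^{1-s}}$. There is $m$ such
that $b(t):=\|f_t\|_{H^{-m}}$ satisfies $\int_0^\infty b\,dt\lesssim1+H(\rho_0)$.
\end{lemma}

\begin{proof}
In Fourier variables,
$\|v\|^2_{H^s}\lesssim\D\lesssim\|f\|^2_{H^{1-s}}\lesssim\D+\|f\|_{H^{-s}}^2$.
The last term can be dropped by compactness, provided the quadratic form $\D$
vanishes at no nonzero $f$ of mean zero. If it vanishes at $f$, then
$\ri\nabla(f/\ri)$ is a constant vector. Dividing by $\ri$ and integrating shows
that this vector is zero, so $f=0$.

Let $\mathcal A\phi=-\ri^{-1}\nabla\cdot(\ri K*(\ri\nabla\phi))$. This is an
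elliptic operator of order $-\beta$. It is bounded, self-adjoint and nonnegative on
$L^2(\ri)$, and by the argument just given its kernel consists of the constants.
On functions with $\int\phi\,d\ri=0$ it is therefore an isomorphism
$H^r\to H^{r+\beta}$, and $\|\phi\|_{H^{n\beta}}\asymp\|\mathcal A^{-n}\phi\|_{L^2}$.
Fix an integer $n$ with $n\beta\ge s$ and put $m=(n+2)\beta$. For such $\phi$ the
spectral theorem gives
$\|e^{-t\mathcal A}\phi\|_{H^s}\lesssim(1+t)^{-2}\|\phi\|_{H^m}$. By the equation,
\[
\int\phi f_t=\int(e^{-t\mathcal A}\phi)f_0
+\int_0^t\!\!\int\nabla(e^{-(t-\tau)\mathcal A}\phi)\cdot v_\tau f_\tau\,d\tau .
\]
Since $H^{s-1}$ is an algebra,
$|\int\nabla\psi\cdot vf|\lesssim\|\psi\|_{H^s}\D(\rho)$. Hence
\[
b(t)\lesssim(1+t)^{-2}+\int_0^t(1+t-\tau)^{-2}\D(\rho_\tau)\,d\tau .
\]
Integrate in $t$ and use \eqref{ent}.
\end{proof}

\subsection{Local quantities}
We regard functions on $\T^d$ as periodic functions on $\R^d$ and use the
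Littlewood--Paley decomposition \cite{BCD}. Let $\chi$ be a smooth radial function,
equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j$ be the multiplier
$\chi(2^{-j}\xi)$ for $j\ge0$, let $S_j=0$ for $j<0$, and let
$\Delta_j=S_j-S_{j-1}$. Write $f_j=\Delta_jf$ and $v_j=\Delta_jv$.

Given a base point $x$, set
\[
\br y_j=\br{2^j(y-x)},\qquad
\omega_j(y)=2^{jd/2}\br{2^j(y-x)/L}^{-M},\qquad
[u]_j=\|\omega_ju\|_{L^2(\R^d)} .
\]
Here $M=s+2d+2$, and $L\ge1$ is a constant fixed in the proof of
Lemma~\ref{energy}. We also need the more slowly decaying weight
$w_j(z)=2^{jd}\br{2^jz}^{-d-1}$. Define the following functions of $(t,x)$:
\begin{align*}
&n_j=[f_j]_j,\qquad \bar n_j=\sum_{|i-j|\le2}n_i,\qquad
g_j=2^{-\beta j}n_j+2^j[v_j]_j,\qquad g=c_*\sum_{j\ge0}g_j,\\
&A_j=w_j*\rho,\qquad \alpha_k=2^{(1-s)k}|f_k|+2^{sk}|v_k|,\qquad
e_j=\sum_{k\ge0}2^{-\delta|j-k|}\,w_j*\alpha_k^2 .
\end{align*}
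Thus $g$ measures the strain at $x$, while $A_j$ and $e_j$ are the density and the
dissipation near $x$ at the scale $2^{-j}$. Since $\rho$ has mass one,
$g_j\lesssim2^{(d-\beta)j}$. So $g$ is continuous, and we fix the constant $c_*>0$
so that $g\le1$.

We will use three standard facts. First, if $u$ has spectrum in
$\{|\xi|\le2^{j+3}\}$, then writing $u=S_{j+3}u$ and applying Cauchy--Schwarz gives,
for $i=0,1,2$,
\begin{equation}\label{peetre}
2^{-ij}|\nabla^iu(y)|\lesssim\br y_j^M[u]_j,\qquad
2^{-ij}|\nabla^iu(y)|\lesssim\br y_j^{(d+1)/2}(w_j*|u|^2)(x)^{1/2}.
\end{equation}
Second, an operator whose kernel is $O(2^{jd}\br{2^j(y-z)}^{-n})$ for every $n$ is
bounded for $[\cdot]_j$, by Young's inequality. Third, let $\mathcal B$ be an
operator of order $r$ composed of derivatives, convolutions with $K$ and
multiplications by smooth functions. Then for every $n$,
\begin{equation}\label{psido}
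[\Delta_j\mathcal Bf]_j+2^j\big[(\Delta_j\ri-\ri\Delta_j)\mathcal Bf\big]_j
\lesssim 2^{rj}\bar n_j+2^{-nj}b,
\end{equation}
with a constant depending also on $\mathcal B$ and $n$. Indeed, the second fact
handles the part $\sum_{|i-j|\le2}f_i$ of $f$. The remaining frequencies of $f$ reach
the support of $\Delta_j$ only through the rapidly decaying Fourier coefficients of
the smooth factors.

\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] There is a constant $A_*$ such that $A_0\le A_*$ and
$A_j\le\frac12A_*(1+\sum_{i\le j}n_i)$.
\item[(b)] $n_j\lesssim2^{\beta j/2}e_j^{1/2}$ and
$g_j\lesssim2^{-\beta j/2}e_j^{1/2}$. For $j\ge J$,
$e_j\le2^{(d+\delta)(j-J)}e_J$.
\item[(c)] For $r>0$, $\rho(B(x,r))\lesssim r^d(1+r^{-\beta}g(x))$. For
$|y-x|\le r\le1$,
\[
|\nabla v(y)|\lesssim g(x)+r^\beta,\qquad
|\nabla v(y)-\nabla v(x)|\lesssim\Big(\frac{|y-x|}r\Big)^\delta(g(x)+r^\beta).
\]
\item[(d)] With $e_j^*=e_j\mathbf 1_{\{A_j\le A_*\}}$, we have
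$\sum_j\int_{\T^d}e_j^*\,d\rho\lesssim\sum_j\int_{\T^d}e_j\,dx\lesssim\D(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a Schwartz function $\zeta\ge\mathbf 1_{B(0,1)}$ with spectrum in the unit
ball, and put $\zeta_i=2^{id}\zeta(2^i\cdot)$. By \eqref{peetre},
\[
2^{id}\rho(B(x,2^{-i}))\le\zeta_i*(\ri+S_if)(x)\lesssim1+\sum_{k\le i}n_k .
\]
Now use $A_j\lesssim1+\sum_{i\le j}2^{i-j}2^{id}\rho(B(x,2^{-i}))$.

(b) This follows from $\omega_j(y)^2\lesssim w_j(x-y)$ and $w_j\le2^{d(j-J)}w_J$.

(c) The mass bound is trivial for $r>1$. Otherwise choose $J\ge0$ with
$2^{-J}\asymp r$. By (a), $A_J(x)\lesssim1+2^{\beta J}g(x)$, which gives the mass
bound. Let $|y-x|\le r$ and put $V_k=|\nabla v_k(y)|+2^{-k}|\nabla^2v_k(y)|$. For
$k\le J$, \eqref{peetre} gives $V_k\lesssim g_k(x)$. For $k>J$ we use
$v_k=-\Delta_kK*(\nabla\rho+\rho\nabla V)$ and $\rho\ge0$ to get
\[
V_k\lesssim2^{-\beta k}A_k(y)\lesssim2^{-\beta k}2^{d(k-J)}A_J(x)
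\lesssim2^{(d-\beta)(k-J)}(g(x)+r^\beta).
\]
Sum over $k$, with the extra factor $(2^k|y-x|)^\delta$ for the H\"older bound. The
sums converge because $\delta<\beta-d$.

(d) Tile $\T^d$ by cubes $Q$ of side $2\pi2^{-j}$. Since
\begin{equation}\label{slow}
e_j(y)\lesssim\br y_j^{d+1}e_j(x),
\end{equation}
the values of $e_j$ on one cube are comparable. If $A_j\le A_*$ at some point of
$Q$, then $\rho(Q)\lesssim|Q|$. This proves the first inequality. The second follows
from $\sum_k\|\alpha_k\|_{L^2}^2\lesssim\D(\rho)$, which is contained in
Lemma~\ref{low}.
\end{proof}

\subsection{Small dissipation implies small strain}
From now on the base point is a characteristic $x=x_t$, and the quantities above
are viewed as functions of time. Each $n_j$ is Lipschitz, with constant
$O(2^{(d+1)j})$.

\begin{lemma}\label{energy}
There is $c>0$ such that, for all $j\ge0$ and almost every $t$,
\[
n_j'+c\,2^{-\beta j}n_j\lesssim\big(g+2^{-(\beta+1)j}\big)\bar n_j+e_j+2^{-j}b .
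\]
\end{lemma}

\begin{proof}
Let $u=S_{j-4}v$ and $\bar f=\sum_{|i-j|\le2}f_i$, and let $P$ be the multiplier
$|\xi|^2\kappa(\xi)$. Inspection of the spectra gives
$\partial_tf_j+u\cdot\nabla f_j+\ri Pf_j=-R_1-R_2-R_3$, where
\begin{align*}
R_1&=\Delta_j\nabla\cdot(\ri v)-\ri Pf_j,\\
R_2&=\Delta_j(u\cdot\nabla\bar f)-u\cdot\Delta_j\nabla\bar f+\Delta_j(\bar f\,\nabla\cdot u),\\
R_3&=\sum_{k>j-4}\Delta_j\nabla\cdot(v_k\,S_{k+6}f).
\end{align*}
The weight moves with velocity $v(x)$, so
\begin{equation}\label{enid}
n_jn_j'+\int\omega_j^2\ri f_jPf_j
=\frac12\int f_j^2\big(\omega_j^2\nabla\cdot u+(u-v(x))\cdot\nabla\omega_j^2\big)
-\int\omega_j^2f_j(R_1+R_2+R_3).
\end{equation}

\noindent\textbf{Step 1 (linear terms).}
The operator $f\mapsto\nabla\cdot(\ri v)-\ri Pf$ has order $-\beta-1$. Hence
\eqref{psido} gives $[R_1]_j\lesssim2^{-(\beta+1)j}\bar n_j+2^{-j}b$.

Let $j\ge1$. On the spectrum of $f_j$ we can write $P=c2^{-\beta j}+P_j$, where $P_j$
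is a nonnegative multiplier whose kernel is $O(2^{(d-\beta)j}\br{2^jz}^{-n})$ for
every $n$. The function $\tilde\omega=\omega_j\sqrt{\ri}$ satisfies
\[
|\tilde\omega(y)-\tilde\omega(z)|\le C(L^{-1}+2^{-j})\br{2^j(y-z)}^{M+1}\tilde\omega(z),
\]
with $C$ independent of $L$. Commuting $\tilde\omega$ with $P_j$, we obtain
\[
\int\omega_j^2\ri f_jPf_j\ge(c-CL^{-1}-C2^{-j})\,2^{-\beta j}\|\tilde\omega f_j\|_{L^2}^2 .
\]
We fix $L$ so that $C/L\le c/2$. For $j=0$ this integral is $O(n_0^2)$, which
suffices.

\smallskip\noindent\textbf{Step 2 (transport by low frequencies).}
We claim that for all $y\in\R^d$,
\begin{equation}\label{gradu}
|\nabla u(y)|\lesssim g+2^{-\beta j/2}e_j^{1/2}\br y_j^{s+1+(d+1)/2}.
\end{equation}
Let $k\le j-4$. If $|y-x|\le2^{-k}$, then $|\nabla v_k(y)|\lesssim g_k$. Otherwise
$2^{j-k}\le\br y_j$, and the second bound in \eqref{peetre} gives
\[
|\nabla v_k(y)|\lesssim2^{-\beta j/2}\,2^{(s+\delta/2)(j-k)}e_j^{1/2}\br y_j^{(d+1)/2}.
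\]
Summing over $k$ proves \eqref{gradu}. Again by \eqref{peetre},
\begin{equation}\label{fpt}
|f_j(y)|+|\bar f(y)|+2^{-j}|\nabla\bar f(y)|\lesssim2^{\beta j/2}e_j^{1/2}\br y_j^{(d+1)/2}.
\end{equation}
The product of this bound with the last term of \eqref{gradu} is
$e_j\br y_j^{s+d+2}$. By the choice of $M$, its $[\cdot]_j$ norm is $O(e_j)$.

If $\varphi_j$ is the kernel of $\Delta_j$, the commutator in $R_2$ equals
$\int\varphi_j(y-z)(u(z)-u(y))\cdot\nabla\bar f(z)\,dz$. We insert \eqref{gradu}, and
pair its first term with $[\bar f]_j+2^{-j}[\nabla\bar f]_j\lesssim\bar n_j$ and its
second term with \eqref{fpt}. The last term of $R_2$ is treated in the same way.
This yields $[R_2]_j\lesssim g\bar n_j+e_j$.

Next, $|\nabla\omega_j^2|\lesssim2^j\br y_j^{-1}\omega_j^2$ and
$|u(x)-v(x)|\le\sum_{k>j-4}|v_k(x)|\lesssim2^{-j}g$. So the bracket in \eqref{enid}
is at most a constant times $\omega_j^2$ times the right side of \eqref{gradu}. By
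\eqref{fpt}, its contribution is $O(gn_j^2+e_jn_j)$.

\smallskip\noindent\textbf{Step 3 (high frequencies).}
We have $2^j|v_k||f_i|\le2^{j-k}2^{(s-1)(i-k)}(\alpha_k^2+\alpha_i^2)$. After summing
over $k>j-4$ and $i\le k+6$, each $\alpha_l^2$ has coefficient
$O(2^{-\delta|j-l|})$, because $\delta\le\min\{1,s-1\}$. Thus
$|R_3(y)|\lesssim e_j(y)$, and $[R_3]_j\lesssim e_j$ by \eqref{slow}.

It remains to divide \eqref{enid} by $n_j$. On the set where $n_j=0$ we have
$n_j'=0$ almost everywhere.
\end{proof}

\begin{proposition}\label{epsreg}
For every $\Lambda\ge1$ there is $\eps_0>0$ with the following property. Let
$\ell\ge1$, let $J$ be the largest integer with $2^{\beta J}\le\ell$, and let
$\ell\le t'<t''\le t'+\Lambda\ell$. Along any characteristic,
\[
\int_{t'-\ell}^{t''}\Big(b+\sum_{j\le J}e_j^*\Big)dt\le\eps_0
\quad\Longrightarrow\quad\int_{t'}^{t''}g\,dt<1 .
\]
\end{proposition}

\begin{proof}
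Put $e=\sum_{j\le J}e_j$, $e^*=\sum_{j\le J}e^*_j$ and
$Y=\sum_{j\ge0}2^{-2\beta(j-J)_+}n_j$. The function $Y$ is Lipschitz since
$2\beta>d+1$. By Lemma~\ref{local}(b), \eqref{psido} and $d+\delta<\beta$,
\[
Y\lesssim(\ell e)^{1/2},\qquad
g\lesssim\sum_{j\le J+2}2^{-\beta j}n_j+b+(e/\ell)^{1/2}.
\]
Sum Lemma~\ref{energy} with the weights that define $Y$. The terms
$2^{-(\beta+1)j}\bar n_j$ are absorbed by the damping when $j$ exceeds a fixed
constant, and are $O(b)$ otherwise. We obtain constants $c_1,C_1>0$ such that
\begin{equation}\label{Y}
Y'+c_1g\le C_1\big(gY+e+b+(e/\ell)^{1/2}\big).
\end{equation}

Choose $\tau\in[t'-\ell,t']$ with $e^*(\tau)\le\eps_0/\ell$. We check by induction
that $A_j(\tau)\le A_*$ for all $j\le J$. This holds for $j=0$. If it holds below
$j$, then $e_j\lesssim e_{j-1}=e^*_{j-1}$, so
$\sum_{i\le j}n_i\lesssim(\ell e^*)^{1/2}\le\eps_0^{1/2}$. For small $\eps_0$,
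Lemma~\ref{local}(a) gives $A_j\le A_*$. Hence $e(\tau)=e^*(\tau)$ and
$Y(\tau)\lesssim\eps_0^{1/2}$.

As long as $Y\le\min\{1,c_1/(2C_1)\}$, Lemma~\ref{local}(a) again gives $e=e^*$.
Then \eqref{Y} and Cauchy--Schwarz imply, for $\tau\le t\le t''$,
\[
Y(t)+\frac{c_1}2\int_\tau^tg\lesssim\big((1+\Lambda)\eps_0\big)^{1/2}.
\]
If $\eps_0$ is small, the threshold for $Y$ is never reached and
$\int_\tau^{t''}g<1$.
\end{proof}

\section{Compression estimate}\label{sec:comp}

Proposition~\ref{epsreg} will show that the strain accumulated along a typical
characteristic is $o(\log t)$. This prevents mixing, but it does not prevent the
entropy from concentrating on exceptional characteristics. For that purpose we
prove the following bound.

\begin{proposition}\label{comp}
$\displaystyle\int\sup_{t\ge0}\Gamma_x(0,t)\,\rho_0(dx)\lesssim1+H(\rho_0)$.
\end{proposition}

\subsection{Tubes around a characteristic}
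Given a time $\sigma$ and an integer $j\ge0$, set
\[
\theta(\tau)=\tau-\sigma+2^{\beta j},\qquad r(\tau)=\theta(\tau)^{-1/\beta}
\qquad(\tau\ge\sigma).
\]
We consider characteristics $x$ and times $t\ge\sigma$ for which
\begin{equation}\label{slowstrain}
\int_\tau^tg\le R+\eta\log\frac{\theta(t)}{\theta(\tau)}
\qquad\text{for all }\tau\in[\sigma,t].
\end{equation}

\begin{lemma}\label{tube}
There is $\eta>0$, and for each $R\ge1$ there are $c_R,C_R>0$, such that the
following holds. Assume \eqref{slowstrain}, let $0<c\le c_R$, and let $y$ be a
characteristic with $|y_t-x_t|\le c\,r(t)$. Then
\[
|y_\tau-x_\tau|\le r(\tau)\Big(\frac{\theta(\tau)}{\theta(t)}\Big)^{1/(2\beta)}
\ \text{ on }[\sigma,t],\qquad
|\Gamma_y(\sigma,t)-\Gamma_x(\sigma,t)|\le C_Rc^\delta .
\]
\end{lemma}

\begin{proof}
While $|y_\tau-x_\tau|\le c_0r(\tau)$ with $c_0\le1$, Lemma~\ref{local}(c) gives
$|\dot y-\dot x|\le C(g+c_0^\beta/\theta)|y-x|$. Fix $\eta$ and $c_0$ so that
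$C(\eta+c_0^\beta)\le1/(2\beta)$. Gr\"onwall's inequality, run backward from $t$,
gives
\[
|y_\tau-x_\tau|\le c\,e^{CR}\,r(\tau)\big(\theta(\tau)/\theta(t)\big)^{1/(2\beta)} .
\]
If $ce^{CR}<c_0$, this holds on all of $[\sigma,t]$. By the H\"older bound in
Lemma~\ref{local}(c),
\[
|\Gamma_y(\sigma,t)-\Gamma_x(\sigma,t)|\lesssim(ce^{CR})^\delta\int_\sigma^t
\Big(\frac{\theta(\tau)}{\theta(t)}\Big)^{\delta/(2\beta)}\Big(g+\frac1\theta\Big)d\tau .
\]
On the set where $2^{-n-1}<\theta(\tau)/\theta(t)\le2^{-n}$, the integral of
$g+1/\theta$ is $O(R+n)$. Summing over $n\ge0$ finishes the proof.
\end{proof}

For $\lambda\ge0$, let $\mathcal S(\sigma,j,\lambda)\subset\T^d$ be the set of
positions $x_\sigma$ of the characteristics for which some $t\ge\sigma$ satisfies
\begin{equation}\label{witness}
\eqref{slowstrain}\text{ with }R=4,\qquad \theta(t)g(t)\le3,\qquad
\Gamma_x(\sigma,t)\ge\lambda .
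\end{equation}
These conditions are closed in $(\sigma,x_\sigma,t)$, so the set is jointly Borel in
$(\sigma,x_\sigma)$.

\begin{lemma}\label{tail}
For each closed cube $Q$ of side $2\pi2^{-j}$,
$\rho_\sigma(Q\cap\mathcal S(\sigma,j,\lambda))\lesssim e^{-\lambda}|Q|$.
\end{lemma}

\begin{proof}
Among the pairs $(x,t)$ that satisfy \eqref{witness} with $x_\sigma\in Q$, choose
$(x^1,t^1)$ with minimal time. Discard all characteristics that lie in the open ball
$B(x^1_{t^1},3r(t^1))$ at time $t^1$. Repeat with the remaining closed set of pairs.
This produces pairs $(x^i,t^i)$ with $t^1\le t^2\le\cdots$.

Let $c$ be the constant $c_R$ of Lemma~\ref{tube} for $R=4$. Let $O_i$ be the set of
positions at time $\sigma$ of the characteristics that lie in
$B(x^i_{t^i},c\,r(t^i))$ at time $t^i$. By Lemma~\ref{tube}, $O_i$ lies within
$r(\sigma)=2^{-j}$ of $Q$. The flow from time $t$ back to time $\sigma$ has Jacobian
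$e^{\Gamma}$, so the same lemma gives $|O_i|\gtrsim e^\lambda r(t^i)^d$.

The sets $O_i$ are disjoint. Indeed, if $i<k$, a characteristic starting in
$O_i\cap O_k$ would be within $r(t^i)$ of both $x^i$ and $x^k$ at time $t^i$, and
$x^k$ would have been discarded. Hence $\sum_ir(t^i)^d\lesssim e^{-\lambda}|Q|$.

In particular, either the selection stops or $t^i\to\infty$. So every characteristic
starting in $Q\cap\mathcal S(\sigma,j,\lambda)$ is eventually discarded. By
Lemma~\ref{local}(c) and $\theta(t^i)g(t^i)\le3$, the mass discarded at step $i$ is
$O(r(t^i)^d)$.
\end{proof}

\subsection{Intervals of unit strain}
Fix $\Lambda=\max\{4,e^{1/\eta}\}$ and the corresponding $\eps_0$. By
Lemmas~\ref{low} and \ref{local}(d) and \eqref{ent},
\begin{equation}\label{cost}
\mathcal E(x):=\int_0^\infty\Big(b(t)+\sum_je^*_j(t,x_t)\Big)dt
\quad\text{satisfies}\quad\int\mathcal E\,d\rho_0\lesssim1+H(\rho_0).
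\end{equation}
Along a characteristic, let $t_k$ be the first time at which $\int_0^tg=k$. We
consider only those $k\ge0$ for which this time exists. Put $I_k=[t_{k-1},t_k]$ and
$\ell_k=|I_k|$. Since $g\le1$, we have $\ell_k\ge1$. Call $k$ \emph{bad} if $k=1$ or
$\ell_k<\Lambda\ell_{k-1}$.

For a bad $k\ge2$, let $W_k=[t_{k-1}-\min\{\ell_{k-1},\ell_k\},\,t_k]$.
Proposition~\ref{epsreg} with $\ell=\min\{\ell_{k-1},\ell_k\}$ gives
\begin{equation}\label{bad}
\int_{W_k}\Big(b+\sum_{j:\,2^{\beta j}\le\ell_k}e_j^*\Big)dt>\eps_0 .
\end{equation}
As $W_k\subset I_{k-1}\cup I_k$, there are at most $1+2\mathcal E(x)/\eps_0$ bad
indices.

\begin{proof}[Proof of Proposition~\ref{comp}]
Fix $C_2$ with $|\nabla\cdot v|\le C_2g$. For a bad $k$, let $\Gamma_k$ be the
supremum of $\Gamma_x(t_{k-1},t_n)_+$ over the $n\ge k$ such that none of
$k+1,\dots,n$ is bad. Then
\begin{equation}\label{sumG}
\sup_{t\ge0}\Gamma_x(0,t)\le C_2+\sum_{k\text{ bad}}\Gamma_k .
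\end{equation}

\noindent\textbf{Step 1.}
Let $k\ge2$ be bad with $\Gamma_k>\lambda+2C_2$. We show that
$x_\sigma\in\mathcal S(\sigma,j,\lambda)$ whenever $\sigma\in W_k$ and
$2^{\beta j}\le\ell_k$. The same proof applies to $k=1$ with $\sigma=j=0$.

Choose $n$ as above with $\Gamma_x(t_{k-1},t_n)>\lambda+2C_2$. Necessarily
$n\ge k+2$. Choose $t\in I_n$ with $g(t)\le1/\ell_n$. Then
$\Gamma_x(\sigma,t)\ge\lambda$. Given $\tau\in[\sigma,t]$, let $i\ge k$ be the least
index with $\tau\le t_i$. We have $\theta(t_k)\le3\ell_k$, and the lengths
$\ell_k,\dots,\ell_n$ grow by a factor at least $\Lambda\ge4$ at each step. Therefore
$\theta(\tau)\le3\ell_i$, and in particular $\theta(t)g(t)\le3$.

Moreover $\int_\tau^tg\le n-i+2$. If $i\ge n-1$ this is at most $3$. If $i\le n-2$,
then
\[
\theta(t)\ge\ell_{n-1}\ge\Lambda^{n-1-i}\theta(\tau)/3,
\]
so $n-i+2\le4+\eta\log(\theta(t)/\theta(\tau))$. This proves \eqref{witness}.

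\smallskip\noindent\textbf{Step 2.}
Let $\mathcal N_\lambda(x)$ be the number of bad $k$ with $\Gamma_k>\lambda+2C_2$. By
Step~1 and \eqref{bad},
\[
\mathcal N_\lambda(x)\lesssim\mathbf 1_{\mathcal S(0,0,\lambda)}(x)+\int_0^\infty
\Big(b\,\mathbf 1_{\mathcal S(\sigma,0,\lambda)}
+\sum_je_j\mathbf 1_{\mathcal S(\sigma,j,\lambda)}\Big)(\sigma,x_\sigma)\,d\sigma .
\]
Lemma~\ref{tail} and \eqref{slow} give
$\rho_\sigma(\mathcal S(\sigma,0,\lambda))\lesssim e^{-\lambda}$ and
$\int_{\mathcal S(\sigma,j,\lambda)}e_j\,d\rho_\sigma\lesssim e^{-\lambda}\int e_j\,dx$.
By Lemmas~\ref{low} and \ref{local}(d), it follows that
$\int\mathcal N_\lambda\,d\rho_0\lesssim e^{-\lambda}(1+H(\rho_0))$. Finally,
\[
\sum_{k\text{ bad}}\Gamma_k\le2C_2(1+2\mathcal E/\eps_0)+\int_0^\infty\mathcal N_\lambda\,d\lambda,
\]
and we conclude by \eqref{cost} and \eqref{sumG}.
\end{proof}

\section{Long time behavior of the mean field PDE}\label{sec:long}

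Both parts of Theorem~\ref{thm:ent} rest on the following criterion.

\begin{lemma}\label{crit}
Let $\nu$ be a probability density on $\T^d$, let $\Phi_n$ be $C^1$ diffeomorphisms,
and put $\nu_n=(\Phi_n)_\#\nu$. Let $r_n\to0$ with $r_n^{-\beta}\D(\nu_n)\to0$.
Suppose that for $\nu$-almost every $x$ there are $c_x,C_x>0$ and $\eps_n(x)\to0$ such
that, whenever $c\le c_x$ and $|\Phi_n(y)-\Phi_n(x)|\le cr_n$,
\[
|y-x|\le\eps_n(x),\qquad
\Big|\log\frac{\det\nabla\Phi_n(y)}{\det\nabla\Phi_n(x)}\Big|\le C_xc^\delta .
\]
Then $F_n=\log(\nu_n/\ri)\circ\Phi_n$ tends to $0$ in $\nu$-probability. If also
$\sup_n(F_n)_+\in L^1(\nu)$, then $H(\nu_n)\to0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a standard mollifier of radius $cr_n$. For fixed $c$, Lemma~\ref{low}
gives $\|\psi*(\nu_n-\ri)\|_{L^2}^2\lesssim(cr_n)^{-\beta}\D(\nu_n)\to0$. Hence
$\psi*\nu_n\to\ri$ in $L^1$.

Take a continuous $\tilde\nu\ge0$ with $\|\tilde\nu-\nu\|_{L^1}\le\eps$, and put
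$\tilde\nu_n=(\Phi_n)_\#\tilde\nu$. Then
\[
\frac12\|\tilde\nu_n-\psi*\tilde\nu_n\|_{L^1}
=\int_{\{\tilde\nu>0\}}\Big(1-\frac{\psi*\tilde\nu_n}{\tilde\nu_n}(\Phi_n(x))\Big)_+\tilde\nu(x)\,dx .
\]
The first factor in the integrand is at most $1$. At a point $x$ where the
hypothesis holds, its upper limit in $n$ is at most $1-e^{-C_xc^\delta}$ for
$c\le c_x$. The other points have $\tilde\nu$-measure at most $\eps$. Letting
$n\to\infty$ and then $c\to0$, we find $\limsup_n\|\nu_n-\ri\|_{L^1}\le4\eps$.

Thus $\nu_n\to\ri$ in $L^1$, which implies the first claim. The second follows by
dominated convergence, since $0\le H(\nu_n)\le\int(F_n)_+\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}(i)]
Take $\sigma=j=0$, so that $\theta(t)=1+t$. We claim that for $\rho_0$-almost every
$x$, \eqref{slowstrain} holds for all $t$ with one constant $R=R(x)$. This is clear if
$\int_0^\infty g<\infty$. Otherwise, by \eqref{cost}, we may assume that
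$\ell_k\ge\Lambda\ell_{k-1}$ for all but finitely many $k$. Then
$\theta(t_i)\le C(x)\ell_i$ and $\ell_n\ge\Lambda^{n-i}\ell_i/C(x)$ for $n\ge i$. The
claim follows by counting intervals as in Step~1 above.

Since $\D(\rho_t)$ is integrable, there are $T_n\to\infty$ with
$T_n\D(\rho_{T_n})\to0$. By Lemma~\ref{tube}, Lemma~\ref{crit} applies with
$\nu=\rho_0$, $\Phi_n=X_{T_n}$ and $r_n=(1+T_n)^{-1/\beta}$. By \eqref{Gamma},
\[
F_n(x)\le\log(\rho_0/\ri)(x)+\operatorname{osc}V+\sup_{t\ge0}\Gamma_x(0,t),
\]
and the right side is integrable by Proposition~\ref{comp}. So $H(\rho_{T_n})\to0$.
The full limit follows because $H(\rho_t)$ is nonincreasing.
\end{proof}

For part (ii) we show that no solution of bounded entropy can leave $\ri$.

\begin{proposition}\label{ancient}
A solution $(\rho_t)_{t\le0}$ with $\sup_tH(\rho_t)<\infty$ is identically equal to
$\ri$.
\end{proposition}

\begin{proof}
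Extend the solution to all $t\in\R$ and normalize the flow by $X_0=\mathrm{id}$.
Applying \eqref{cost} with an initial time that tends to $-\infty$, we see that
$\int_{-\infty}^0(b+\sum_je_j^*)\,dt<\infty$ along $\rho_0$-almost every
characteristic.

Along such a characteristic, $\Sigma:=\int_{-\infty}^0g$ is finite. Otherwise we could
divide $(-\infty,0]$ into consecutive intervals $I_k$, $k\le0$, with $\int_{I_k}g=1$.
By \eqref{bad} we would have $\ell_{k-1}\le\ell_k/\Lambda$ for all sufficiently
negative $k$, contradicting $\ell_k\ge1$.

Choose $T_n\downarrow-\infty$ with $T_n\le-1$ and $|T_n|\D(\rho_{T_n})\to0$, and put
$r_n=|T_n|^{-1/\beta}$. Suppose that $|y_{T_n}-x_{T_n}|\le cr_n$, with $c$ small in
terms of $\Sigma$. Since $\int_{T_n}^0(g+r_n^\beta)\le\Sigma+1$,
Lemma~\ref{local}(c) with $r=r_n$ gives
\[
|y_t-x_t|\le ce^{C(\Sigma+1)}r_n\ \text{ on }[T_n,0],\qquad
|\Gamma_y(T_n,0)-\Gamma_x(T_n,0)|\le C(\Sigma)c^\delta .
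\]
So Lemma~\ref{crit} applies with $\nu=\rho_0$ and $\Phi_n=X_{T_n}$. After passing to a
subsequence, $F_n\to0$ almost everywhere.

Let $Z_n(x)=\sup_{t\ge T_n}\Gamma_x(T_n,t)$. For $k<n$, \eqref{Gamma} gives
$F_k\le F_n+\operatorname{osc}V+Z_n$. Hence
$\sup_kF_k\le\operatorname{osc}V+\liminf_nZ_n$. The right side is integrable by
Proposition~\ref{comp} and Fatou's lemma. Therefore $H(\rho_{T_n})\to0$. As
$H(\rho_t)$ is nonnegative and nonincreasing, it vanishes identically.
\end{proof}

The next statement contains Theorem~\ref{thm:ent}(ii), since $\mathcal K_a$ is
invariant. It also applies to empirical measures.

\begin{proposition}\label{attract}
For all $a,\eps>0$ there are $T,\eps'>0$ such that every measure-valued solution of
\eqref{pde} with $\dd(\mu_t,\mathcal K_a)\le\eps'$ for $0\le t\le T$ satisfies
$\dd(\mu_T,\ri)\le\eps$.
\end{proposition}

\begin{proof}
Otherwise there are solutions $\mu^n$ on $[-n,0]$ that stay within $1/n$ of
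$\mathcal K_a$ and satisfy $\dd(\mu^n_0,\ri)>\eps$. They are Lipschitz in time for
$\dd$, with constant $\|G\|_\infty$. By the Arzel\`a--Ascoli theorem, a subsequence
converges to a solution on $(-\infty,0]$ with values in $\mathcal K_a$ and with
$\mu_0\ne\ri$. This contradicts Proposition~\ref{ancient}.
\end{proof}

\section{The mean field limit on long time intervals}\label{sec:mf}

Let $p_t$ be the density of the configuration $\mathbf x(t)$, and put
$\mathcal L_N(t)=\log(p_t/\ri^{\otimes N})(\mathbf x(t))$. Since
$\nabla_y\cdot G(x,y)|_{y=x}=\Delta K(0)-K(0)\Delta V(x)$, Liouville's formula for
\eqref{ps} gives, as in \cite{BBG},
\begin{equation}\label{liouville}
\mathcal L_N'(t)=-N\D(\mu^N_t)-\Delta K(0)+K(0)\int\Delta V\,d\mu^N_t .
\end{equation}
For a weakly closed set $\mathcal F$ of probability measures,
\begin{equation}\label{sanov}
\PP\big(\mu^N_t\in\mathcal F,\ \mathcal L_N(t)\le aN\big)
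\le e^{aN}\ri^{\otimes N}(\mu^N\in\mathcal F)
\le\exp\Big(N\big(a-\inf_{\mathcal F}H+o(1)\big)\Big),
\end{equation}
uniformly in $t$. The first inequality follows from the definition of $\mathcal L_N$.
The second is the upper bound in Sanov's theorem \cite[Theorem 6.2.10]{DZ}.

\subsection{The torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Fix $\eps>0$. We have $\E\,\mathcal L_N(0)_+\le\KL(P^N\|\ri^{\otimes N})+1=O(N)$, and
$\mathcal L_N'\le C$ by \eqref{liouville}. So there is $a$, independent of $N$, such
that with probability at least $1-\eps$ we have $\mathcal L_N\le aN$ on $[0,AN]$.

Take $T$ and $\eps'$ from Proposition~\ref{attract} for $a+1$ and $\eps$. Apply
\eqref{sanov} to $\mathcal F=\{\dd(\cdot,\mathcal K_{a+1})\ge\eps'/2\}$ at the $O(N)$
points of a grid of mesh $\eps'/(2\|G\|_\infty)$ in $[0,AN]$. With probability at least
$1-\eps-o(1)$, the measure $\mu^N_t$ stays within $\eps'$ of $\mathcal K_{a+1}$ on
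$[0,AN]$. On this event $\dd(\mu^N_t,\ri)\le\eps$ for $T\le t\le AN$.

Increase $T$ so that also $\dd(\rho_t,\ri)\le\eps$ for $t\ge T$. On $[0,T]$,
continuity in the initial data gives $\sup_t\dd(\mu^N_t,\rho_t)\to0$ in probability.
Since $\dd\le2$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The whole space}
Below, an event holds \emph{with high probability} if its probability tends to one
as $N\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
\textbf{Step 1 (a moment bound).}
Let $\Psi=(1+V)/\br x$. Assumption~\ref{assR} gives
$|\nabla V|+|\nabla^2V|+|\nabla\Psi|\lesssim\Psi$. Also
$C_\Psi:=\log\int e^\Psi d\ri$ is finite. Indeed, $\Psi\le2$ where $V\le\br x$, and
$\Psi-V\le1-\br x/2$ where $V>\br x\ge2$. By the entropy inequality,
$\int\Psi\,d\rho_t\le H(\rho_0)+C_\Psi$ for all $t$.

Put $M_0=H(\rho_0)+C_\Psi+3$. By the law of large numbers,
$\mathcal L_N(0)/N\to H(\rho_0)$ in probability, and $\int\Psi\,d\mu^N_0<M_0-2$ with
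high probability. Let $T_N'$ be the minimum of $T_N$ and the first time at which
$\int\Psi\,d\mu_t^N$ reaches $M_0$. Up to $T_N'$, the particle speeds, the derivative
of $\int\Psi\,d\mu^N_t$ and the last two terms of \eqref{liouville} are bounded in
terms of $M_0$. Since $T_N=o(N)$, with high probability
$\mathcal L_N\le(H(\rho_0)+1)N$ on $[0,T_N']$. Markov's inequality gives
\[
\ri^{\otimes N}\Big(\int\Psi\,d\mu^N\ge M_0-1\Big)\le e^{-N(H(\rho_0)+2)} .
\]
We apply the first inequality in \eqref{sanov} on a grid of small fixed mesh. It
shows that, with high probability, the level $M_0$ is not reached:
\begin{equation}\label{mom}
\sup_{t\le T_N}\int\Psi\,d\mu^N_t<M_0 .
\end{equation}

\noindent\textbf{Step 2 (the remaining entropy).}
Write $H_\infty=H_\infty(\rho_0)$. Fix $\eps>0$ and $T_0$ with
$H(\rho_{T_0})\le H_\infty+\eps$. We have $\mathcal W_p(\mu^N_t,\rho_t)\to0$ uniformly
on $[0,T_0]$ in probability, and therefore
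$\int_0^{T_0}\D(\mu^N_t)\,dt\to H(\rho_0)-H(\rho_{T_0})$. By \eqref{liouville} and
\eqref{mom}, with high probability $\mathcal L_N\le(H_\infty+2\eps)N$ on $[T_0,T_N]$.
Using \eqref{sanov} on a grid once more, we obtain
\begin{equation}\label{near}
\sup_{T_0\le t\le T_N}\dd(\mu^N_t,\mathcal K_{H_\infty+3\eps})\to0
\quad\text{in probability}.
\end{equation}
The set $\mathcal K_{H_\infty+3\eps}$ contains $\rho_t$ for $t\ge T_0$. By Pinsker's
inequality its diameter is at most $\sqrt{8(H_\infty+3\eps)}$. As $\eps$ is arbitrary,
this proves the theorem.
\end{proof}

\subsection{Generic initial data}\label{sec:generic}
For Theorem~\ref{thm:generic} we show that the velocity field of the particle system
is almost exactly that of a mean field solution, whose initial density is random and
close to $\rho_0$ in $\mathcal X$. Constants may now depend on $B$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
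\textbf{Step 1 (the set $\mathcal G$).}
By Scheff\'e's lemma, convergence in $\mathcal X$ is equivalent to convergence in $L^1$
together with convergence of $H$. Write $\nu_t$ for the solution starting from $\nu$.
By \eqref{ent}, the map $\nu\mapsto H(\nu_t)$ is continuous on $\mathcal X$ for each
$t$. So $H_\infty$ is a pointwise limit of continuous functions. By Baire's theorem,
its points of continuity form a dense $G_\delta$ set $\mathcal G$. Fix
$\rho_0\in\mathcal G$ and put $T=N^{1/(5d+10)}+1$.

\smallskip\noindent\textbf{Step 2 (counting velocity fields).}
Let $\nu$ be any probability measure on $B$. Denote its flow by $X^\nu$ and its
velocity by $u^\nu(t,y)=U[\nu_t](y)$. Since $V\ge0$ has bounded Hessian,
$|\nabla V|^2\lesssim1+V$. Since $K$ is positive definite,
$\frac d{dt}\int V\,d\nu_t\lesssim\int|\nabla V|\,d\nu_t$. Hence
$\int V\,d\nu_t\lesssim(1+t)^2$. On $[0,T]$ we thus have $\|u^\nu(t)\|_{C^1}\lesssim T$,
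and $X^\nu_t(B)$ lies in a ball $B_*$ of radius $CT^2$. Let $\|\cdot\|$ be the norm of
$C([0,T];C^1(B_*))$.

On a complex neighborhood of $\R^d\times B_*$ of fixed width, $G$ is holomorphic, and
$G$ and its first two derivatives are $O(T^2)$. Apply Picard iteration in
$C(B;\mathbf C^d)$ to
\[
\dot X(x)=\int G(X(x),X(x'))\,\nu(dx').
\]
It extends $X^\nu_t$ holomorphically to a disc of radius $cT^{-2}$ around each
$t\in[0,T]$. Consequently there are $O(T^{3+2d})$ polydiscs, independent of $\nu$, on
which $u^\nu$ is holomorphic and $O(T^2)$, and whose concentric quarters cover
$[0,T]\times B_*$.

On each polydisc, truncate the rescaled Taylor series at a degree $n\asymp T^3$, and
round its $O(n^{d+1})$ coefficients to $O(n)$ binary digits. This shows that, for any
fixed $C_0$, the probability measures on $B$ split into at most
$\exp(O(T^{5d+9}))$ Borel classes, within each of which
$\|u^\nu-u^{\nu'}\|\le e^{-C_0T^3}$.

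\smallskip\noindent\textbf{Step 3 (averaging within a class).}
Fix a member $\nu'$ of a class. Define
$\Phi(\nu)(t,y)=\int G(y,X^{\nu'}_t(x))\,\nu(dx)$, which is linear in $\nu$. For any
probability measure $\nu$ on $B$, the function $z(t)=\sup_B|X^\nu_t-X^{\nu'}_t|$
satisfies
\[
\|u^\nu(t)-\Phi(\nu)(t)\|_{C^1(B_*)}\lesssim T^2z(t),\qquad
z(t)\lesssim\int_0^t\big(Tz+\|u^\nu-u^{\nu'}\|_{C(B_*)}\big)d\tau .
\]
By Gr\"onwall's inequality, each of $\|u^\nu-u^{\nu'}\|$ and $\|\Phi(\nu)-u^{\nu'}\|$ is
at most $e^{CT^3}$ times the other. The second quantity is convex in $\nu$.

Let $\tilde\nu$ be the conditional expectation of $\mu^N_0$ given its class. For $C_0$
large, the preceding remarks give $\|u^{\tilde\nu}-u^{\mu^N_0}\|\le e^{-T}$. Since
$\D(\mu)-\D(\nu)=\int S(U[\mu]-U[\nu])\,d(\mu+\nu)$, it follows that
\begin{equation}\label{shadow}
\sup_{t\le T}|\D(\mu^N_t)-\D(\tilde\nu_t)|\lesssim T^2e^{-T}.
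\end{equation}

\noindent\textbf{Step 4 ($\tilde\nu$ is close to $\rho_0$).}
Condition on a class of probability $\varpi>0$. The conditional law of the initial
configuration is exchangeable with marginal $\tilde\nu\le\rho_0/\varpi$, and its entropy
relative to $\rho_0^{\otimes N}$ is $-\log\varpi$. By superadditivity of the entropy,
$N\,\KL(\tilde\nu\|\rho_0)\le-\log\varpi$. Averaging over the classes gives
\[
\E\,\KL(\tilde\nu\|\rho_0)\lesssim T^{5d+9}/N\to0 .
\]
Thus $\tilde\nu\to\rho_0$ in $L^1$, in probability. Because $\E\tilde\nu=\rho_0$, we also
have $\E H(\tilde\nu)=H(\rho_0)+\E\,\KL(\tilde\nu\|\rho_0)\to H(\rho_0)$. Together with
the lower semicontinuity of $H$, this gives $H(\tilde\nu)\to H(\rho_0)$ in probability.
Hence $\tilde\nu\to\rho_0$ in $\mathcal X$, in probability. By \eqref{shadow},
\eqref{ent} and the definition of $\mathcal G$, for each fixed $T_0$,
\begin{equation}\label{taildiss}
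\int_{T_0}^T\D(\mu^N_t)\,dt\le H(\tilde\nu_{T_0})-H_\infty(\tilde\nu)+o(1)
\longrightarrow H(\rho_{T_0})-H_\infty(\rho_0)
\end{equation}
in probability. The limit tends to zero as $T_0\to\infty$.

\smallskip\noindent\textbf{Step 5 (conclusion).}
Let $a=H(\rho_0)+3$ and let $M_0$ be as in \eqref{mom}. We claim that for every
$\eps>0$ there is $\eps'>0$ such that any solution with
\[
\sup_{\tau\in[t,t+1]}\int\Psi\,d\mu_\tau\le M_0,\qquad
\dd(\mu_t,\mathcal K_a)\le\eps',\qquad\int_t^{t+1}\D(\mu_\tau)\,d\tau\le\eps'
\]
satisfies $\dd(\mu_t,\ri)\le\eps$.

Suppose not, and take counterexamples with $\eps'\to0$. In each, choose
$\tau\in[t,t+\sqrt{\eps'}]$ with $\D(\mu_\tau)\le\sqrt{\eps'}$. The speeds are bounded,
so along a subsequence $\mu_t$ and $\mu_\tau$ converge weakly to the same probability
measure $\mu\ne\ri$. Now
$\D(\mu_\tau)=\|K_{1/2}*(\nabla\mu_\tau+\mu_\tau\nabla V)\|_{L^2}^2$, and the function
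inside the norm converges pointwise. By Fatou's lemma,
$K_{1/2}*(\nabla\mu+\mu\nabla V)=0$. As in \cite[Section 6]{LLN}, the condition
$\widehat K_{1/2}>0$ forces $\nabla(e^V\mu)=0$. So $\mu=\ri$, a contradiction.

Take $T_0$ large. The claim applies to $\rho_t$ for all $t\ge T_0$, by \eqref{ent}. By
\eqref{mom}, \eqref{near} and \eqref{taildiss}, with high probability it also applies
to $\mu^N_t$ for all $t\in[T_0,T-1]$. On that interval
$\dd(\mu^N_t,\rho_t)\le2\eps$. The finite time mean field limit covers $[0,T_0]$, and
the proof is complete.
\end{proof}

\end{document}
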